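\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tM}{\tilde M}
\newcommand{\link}{\operatorname{link}}

\begin{document}

\title[A Maximum Principle for Normal Foliations]{A Maximum Principle for Foliations Transverse to Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari showed that if the edges of a triangulated closed orientable
$3$-manifold can be oriented in a way that imitates a taut foliation, then the
universal cover has a normal foliation with incompressible leaves, and the
manifold is irreducible or $S^2\times S^1$. We give a short proof. It rests on
one move, which pushes a surface of least weight down across a vertex.
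Vanishing cycles, induction on tangencies and Rosenberg's argument are not
needed.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the combinatorial generalization, due to Calegari
{\bf [Ca]}, of the theorems of Novikov {\bf [No]} and Rosenberg {\bf [Ro]}. Its
hypothesis is a {\em taut local orientation} on a triangulation of a closed
$3$-manifold $M$. This is a choice of direction for the edges which looks
transverse to a foliation near each vertex, is recurrent, and has no
null-homotopic directed loops. There are three conclusions. The universal cover
$\tM$ has a transversely measured foliation in normal form compatible with the
directions. For {\em every} such foliation, a disk with boundary in a leaf is
homotopic rel boundary into that leaf. Finally, if $M$ is orientable, it is
irreducible or $S^2\times S^1$. These are Theorems 5.1 and 5.2 and Corollary
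5.5 of {\bf [Ca]}, and we prove all three.

The original proof builds the foliation by an infinite sequence of collapses.
It then follows Novikov: the tangencies of a disk are removed inductively, and
an area estimate shows that the resulting families of disks in leaves converge.
Irreducibility requires Rosenberg's argument in addition. We replace the
analysis of tangencies by the following observation. Among the edges that meet
a compact normal surface, take one whose tail $v$ is highest. Then all the
edges leaving $v$ meet the surface, so it can be pushed down across $v$, and
for suitable weights on the edges this costs nothing.

\vskip 12pt

In Section 2 we obtain the foliation by assigning heights to the vertices one
at a time, and we introduce the weights. They come from a directed loop through
every edge, and are taken from {\bf [Ca]}; they form a combinatorial volume
preserving flow in the sense of Gabai {\bf [Ga]}. Studying an affine height
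function through ascending and descending links is the method of Bestvina and
Brady {\bf [BB]}.

\vskip 12pt

In Section 3 we apply the observation to a mod $2$ chain spanning a loop in a
leaf, and find that the leaves are planes or spheres. The model is the minimal
surface approach to taut foliations of Sullivan {\bf [Su]} and Hass {\bf [Has]}
(see {\bf [Ca3]}), where a least area surface is compared with the leaves by
the maximum principle. Gabai {\bf [Ga]} found a combinatorial counterpart of
that approach for $\pi_1$-injective closed surfaces in a tautly foliated
manifold, and his paper is, with {\bf [Ca]}, the closest to ours. Because we
minimize over mod $2$ chains, which are just finite sets of edges, we need no
existence or regularity theory and no control of the topology of the minimizer.

Ranz and Toussaint {\bf [RT]} have given an elementary proof of Novikov's
theorem for smooth taut foliations. It excludes vanishing cycles by means of a
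leafwise branched cover, and keeps the induction on tangencies. It also needs a
foliation of $M$ itself, and a taut local orientation need not be transverse to
one {\bf [Ca2]}. Schleimer and Segerman {\bf [SS]} adapt Novikov's technique to
the different setting of taut ideal triangulations.

\vskip 12pt

In Section 4 we apply the same observation to closed surfaces. As in the work
of Jaco and Rubinstein {\bf [JR]}, normal surfaces of least weight stand in for
surfaces of least area. On edges, the move resembles the reorientation of
graphs studied by Pretzel {\bf [Pr]}. Section 5 assembles the theorem. We do
not treat the results of {\bf [Ca]} on surface bundles, or its variants with
weaker hypotheses.

\vskip 12pt

Throughout, $M$ is closed and connected, and its triangulation need not be
simplicial. Foliations are topological, and otherwise we work in the PL
category. Beyond elementary topology we use the normalization of closed
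surfaces, Alexander's theorem that a sphere in $\R^3$ bounds a ball, and, only
when the leaves are spheres, local Reeb stability. We do not use the loop
theorem, the sphere theorem or the Poincar\'e conjecture.

\section{Heights and Weights}

Suppose each edge $e$ of a triangulation of $M$ is directed, from its
{\em tail} $e^-$ to its {\em head} $e^+$. For a vertex $v$, let $\link(v)$ be
the triangulated sphere bounding a small neighborhood of $v$. It has a vertex
for each end of an edge at $v$. Write $o(v)$ and $i(v)$ for the full
subcomplexes spanned by the outgoing and by the incoming ends.

\begin{defn}[{\bf [Ca]}, {\bf [Ca2]}]
The directions form a {\em taut local orientation} if
\begin{enumerate}
\item every $o(v)$ and every $i(v)$ is nonempty and connected;
\item the edges of each tetrahedron order its four corners linearly;
\item any vertex can be reached from any other by a directed path;
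\item no directed loop is null-homotopic in $M$.
\end{enumerate}
\end{defn}

Fix a taut local orientation and lift it to $\tM$. From now on, simplices are
those of $\tM$. There are no directed loops in $\tM$; in particular each
simplex has distinct vertices and is embedded.

\begin{lem}\label{link}
The normal curve in $\link(v)$ that crosses each edge from $i(v)$ to $o(v)$
once, and no other edge, is a single circle. Both $o(v)$ and $i(v)$ are
contractible.
\end{lem}
\begin{proof}
The complement of the curve deformation retracts to $o(v)\sqcup i(v)$, so it
has two components. Hence the curve is one circle, and the components are open
disks.
\end{proof}

\begin{defn}
A {\em height function} is a continuous $f:\tM\to\R$ which is
\begin{itemize}
\item strictly increasing along every edge;
\item {\em normal}: affine on each tetrahedron, up to a homeomorphism of the
tetrahedron preserving all its faces;
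\item {\em nonsingular}: one of the coordinates of a chart around each point.
\end{itemize}
The components of the {\em levels} $f^{-1}(t)$ are the {\em leaves}. They form
a foliation in normal form, transversely measured by $f$.
\end{defn}

\begin{thm}\label{exists}
There is a height function on $\tM$.
\end{thm}
\begin{proof}
Write $u\prec v$ if a nontrivial directed path runs from $u$ to $v$. This is a
strict partial order. Enumerate the vertices and give them real values in turn,
respecting $\prec$. At each step there are finitely many lower and upper bounds
on the new value, and by transitivity each lower bound is less than each upper
bound, so a choice is possible. Extend affinely over the simplices to get $f$.

Near a point interior to a simplex of positive dimension, translation parallel
to an edge of that simplex shows that $f$ is nonsingular. Near a vertex $v$ we
have $f-f(v)=r\,g(x)$, where $r\ge0$ is the cone parameter and $x\in\link(v)$.
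By Lemma \ref{link} the zero set of $g$ is one normal circle, and $g$ is a
collar coordinate near it. Choose a homeomorphism $\phi$ from $\link(v)$ to the
unit sphere in $\R^3$ whose third coordinate $\phi_3$ has the sign of $g$
everywhere and equals $g$ near the circle. Then $\rho=g/\phi_3$ extends to a
positive continuous function, and $(r,x)\mapsto r\rho(x)\phi(x)$ is a chart
with third coordinate $f-f(v)$.
\end{proof}

For the rest of the paper $f$ is an arbitrary height function, and words such
as ``above'' and ``highest'' refer to it. Reversing all edges and negating $f$
preserves our hypotheses, so every argument may be turned upside down.

\vskip 12pt

By condition (3), some closed directed path $\alpha$ in $M$ traverses every
edge. Pull the covering $\tM\to M$ back to the circle parametrizing $\alpha$.
The components map to $\tM$ as bi-infinite directed paths, which we call
{\em strands}. A strand meets each level at most once, since $f$ increases
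along it.

The {\em weight} $w(e)$ of an edge is the number of strands containing it. This
is the number of times $\alpha$ traverses the image of $e$, so it is a positive
integer. A strand that enters a vertex also leaves it, and therefore
\begin{equation}\label{balance}
\sum_{e^+=v}w(e)=\sum_{e^-=v}w(e)\qquad\text{for every vertex }v.\tag{$*$}
\end{equation}
The weight of a finite set of edges is the sum of their weights. The weight of
a compact surface in general position is the number of its intersections with
strands.

The next lemma is our maximum principle.

\begin{lem}\label{top}
Let $Z$ be a finite nonempty set of edges, and let $v$ be highest among their
tails. If no triangle with lowest vertex $v$ has exactly one edge in $Z$, then
$Z$ contains every edge leaving $v$.
\end{lem}
\begin{proof}
In a triangle with lowest vertex $v$, the edge opposite $v$ has its tail above
$v$, so it is not in $Z$. Thus $Z$ contains both or neither of the other two
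edges. These triangles are the edges of $o(v)$, which is connected, and $Z$
contains at least one edge leaving $v$.
\end{proof}

\section{Leaves are Simply Connected}

\begin{thm}\label{leaves}
Every leaf is a plane or a sphere.
\end{thm}
\begin{proof}
Let $L=f^{-1}(t)$. We show that $H_1(L;\Z/2)=0$; the plane and the sphere are
the only connected surfaces without boundary having this property.

Near any vertex that it contains, $L$ is the cone on the circle of Lemma
\ref{link}. Push it slightly upward off these vertices. Now $L$ is a normal
surface which crosses $e$ once if $f(e^-)\le t<f(e^+)$ and misses $e$
otherwise. Only the values of $f$ at vertices will be used, so after
subtracting $1$ from those that are at most $t$, we may assume that none equals
$t$. Let $d(e)$ be the distance from $t$ to the interval $[f(e^-),f(e^+)]$.

Let $\gamma$ be a loop in $L$ in general position. Say that a finite set $Z$ of
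edges {\em spans} $\gamma$ if, for every triangle $\tau$, the number of edges
of $\tau$ in $Z$ has the same parity as the number of times $\gamma$ crosses
$\tau$. Such sets exist. Indeed, $\gamma$ bounds a singular disk in general
position in $\tM$. The preimage of each triangle is a compact $1$-manifold,
with an even number of endpoints, so the edges that the disk meets an odd
number of times span $\gamma$.

There are only finitely many spanning sets of least weight. To see this, call
two edges {\em adjacent} if they lie in a common triangle. If $Z$ has least
weight, each of its components under adjacency contains an edge of a triangle
crossed by $\gamma$, for otherwise that component could be deleted. Since $Z$
has at most $w(Z)$ edges, it lies within a bounded distance of $\gamma$.

Among the spanning sets of least weight, choose $Z$ to minimize
$$\sum_{e\in Z}w(e)\,d(e).$$
We claim that every edge of $Z$ crosses $L$. If not, we may suppose by symmetry
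that one lies above $L$, so that the highest tail $v$ has $f(v)>t$. A triangle
with lowest vertex $v$ misses $\gamma$, and so has an even number of edges in
$Z$. By Lemma \ref{top}, $Z$ contains every edge leaving $v$.

Let $Z'$ be the symmetric difference of $Z$ with the set of all edges at $v$.
Every triangle has zero or two edges at $v$, so $Z'$ spans $\gamma$. We have
deleted all the outgoing edges and added only incoming ones, so
$w(Z')\le w(Z)$ by \eqref{balance}. Moreover $d$ equals $f(v)-t$ on the
outgoing edges and is strictly smaller on the incoming ones. By \eqref{balance}
again the displayed sum has decreased. This contradiction proves the claim.

The cell decomposition of $L$ dual to its normal disks has a $2$-cell for each
edge crossing $L$ and a $1$-cell for each triangle meeting $L$. The loop
$\gamma$ is homologous in $L$, mod $2$, to the sum of the $1$-cells of the
triangles it crosses, counted with multiplicity. The spanning condition says
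that this sum is the boundary of the sum of the $2$-cells of $Z$.
\end{proof}

The proof also shows that leaves minimize weight. This will not be needed
later.

\begin{cor}\label{least}
Let $\gamma$ be a simple closed curve in a leaf $\lambda$ that contains no
vertex. If $\gamma$ bounds a singular compact surface $F$ in general position
in $\tM$, then it bounds a disk $D\subset\lambda$ with $w(D)\le w(F)$.
\end{cor}
\begin{proof}
The edges that $F$ meets an odd number of times span $\gamma$, so the set $Z$
above has $w(Z)\le w(F)$. Let $D\subset\lambda$ be a disk bounded by $\gamma$.
The edges meeting $D$ also span $\gamma$. Hence this set and $Z$ differ at both
ends or at neither end of each normal arc of $\lambda$. As $\lambda$ is
connected, $Z$ meets $\lambda$ in exactly the points of the $1$-skeleton inside
$D$, or exactly those outside. In the second case $\lambda$ is compact, and we
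replace $D$ by the complementary disk.
\end{proof}

\begin{rmk}
If $K$ is the largest weight of an edge, then $D$ meets the $1$-skeleton at
most $K$ times as often as $F$ does. This is the comparison of areas from which
the isoperimetric inequalities for leaves are deduced in {\bf [Ca]}.
\end{rmk}

\section{Pushing Closed Surfaces}

A closed connected surface embedded in $\tM$ separates, and so is orientable.
Call it {\em essential} if it is nonzero in $H_2(\tM;\Z)$, or is a sphere that
bounds no ball.

We recall the normalization procedure of Kneser and Haken (see {\bf [Ma]},
Chapter 3, or for spheres {\bf [Hat]}, Section 1.1). A closed embedded surface
in general position can be made normal, though perhaps empty or disconnected,
by finitely many isotopies, surgeries along disks, and deletions of spheres
that bound balls, without increasing its intersection with any edge. Surgery on
an essential surface leaves an essential component: it preserves the homology
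class, and a sphere bounds a ball if both the spheres obtained from it do.
Thus {\em any essential surface can be replaced by an essential normal surface
which meets no edge more often}.

\begin{lem}\label{push}
Let $S$ be a closed connected normal surface in $\tM$. There are a vertex $v$
and an isotopy of $S$ which removes one point of intersection from each edge
leaving $v$, adds one to each edge entering $v$, and changes no other
intersection with the $1$-skeleton.
\end{lem}
\begin{proof}
Let $v$ be highest among the tails of the edges that meet $S$. A normal arc
joins two different edges of a triangle, so by Lemma \ref{top} every edge
leaving $v$ meets $S$. In a simplex with lowest vertex $v$, the surface misses
the edges not containing $v$, so it consists of parallel copies of the face
opposite $v$. The copies nearest $v$ fit together into a copy $O\subset S$ of
$o(v)$. The corners they cut off form a cone $Q$ with apex $v$ and base
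$Q\cap S=O$.

Let $B$ be a thin regular neighborhood of $Q$ in the closure of the side of $S$
containing $v$. Since $Q$ is a cone, $B$ is a ball. Since $O$ is contractible
by Lemma \ref{link}, its regular neighborhood $B\cap S$ in $S$ is a disk. Push
this disk across $B$ to the complementary disk of $\partial B$. The old disk
meets each outgoing edge once, the new disk meets each incoming edge once, and
neither has any other intersection with the $1$-skeleton.
\end{proof}

\begin{thm}\label{compact}
If $\tM$ contains an essential surface, then every leaf is compact.
\end{thm}
\begin{proof}
Let $W$ be the least weight of an essential surface, and let $S_0$ be an
essential normal surface of weight $W$. Push it as in Lemma \ref{push}. By
\eqref{balance} its weight is unchanged. Normalize to get an essential normal
surface $S_1$; as $W$ is least, this changes the number of points on no edge.
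Repeat indefinitely, and do the same upside down, starting again from $S_0$. We
obtain essential normal surfaces $S_k$ of weight $W$ and vertices $v_k$, for
all $k\in\Z$, such that the numbers $n_k(e)=|S_k\cap e|$ satisfy
\begin{equation}\label{step}
n_{k+1}(e)-n_k(e)=
\begin{cases}
+1&\text{if }e^+=v_k,\\
-1&\text{if }e^-=v_k,\\
\phantom{+}0&\text{otherwise.}
\end{cases}\tag{$**$}
\end{equation}

{\em Each edge meets only finitely many $S_k$.} By \eqref{balance} and
\eqref{step}, the sum $\sum_e n_k(e)w(e)f(e^-)$ strictly decreases with $k$,
so the functions $n_k$ are distinct. On the other hand $S_k$ is connected and
meets the $1$-skeleton in at most $W$ points. If it meets a given edge $e$,
then $n_k$ is supported within $W$ adjacencies of $e$ and bounded by $W$. There
are only finitely many such functions.

{\em Each edge meets some $S_k$.} Suppose that $e$ does. Since $n_k(e)=0$ for
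large $|k|$, the sequence $n_k(e)$ both rises and falls. By \eqref{step}, both
ends of $e$ occur among the $v_j$. But every edge at $v_j$ meets $S_j$ or
$S_{j+1}$. So the property passes from $e$ to every edge sharing a vertex with
$e$, and the $1$-skeleton is connected.

It follows that every strand meets some $S_k$. By \eqref{step}, the number of
times a given strand meets $S_k$ is independent of $k$. Hence every strand
meets $S_0$, and there are at most $W$ strands. The strands cover the
$1$-skeleton, so each level meets the $1$-skeleton in at most $W$ points. It
therefore meets only finitely many tetrahedra, and is compact.
\end{proof}

\section{Incompressibility and Irreducibility}

\begin{thm}\label{main}
Let $M$ have a taut local orientation. Then $\tM$ has a height function, and
for every height function one of the following holds:
\begin{enumerate}
\item[(a)] $\tM$ is irreducible, $\pi_2(\tM)=0$, and every leaf is a plane;
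\item[(b)] $\tM$ is homeomorphic to $S^2\times\R$, with the spheres
$S^2\times\{s\}$ as leaves.
\end{enumerate}
In either case every leaf is incompressible, and any map of a disk to $\tM$
with boundary in a leaf is homotopic rel boundary to a map into that leaf.
\end{thm}
\begin{proof}
Existence is Theorem \ref{exists}. The strands form a locally finite
$1$-cycle, and they cross leaves only upward. So a compact leaf has positive
algebraic intersection with them, and is nonzero in $H_2(\tM;\Z)$.

Suppose there is no essential surface. Then $\tM$ is irreducible, and
$H_2(\tM;\Z)=0$ because this group is generated by embedded surfaces. By the
Hurewicz theorem $\pi_2(\tM)=0$. No leaf is compact, so Theorem \ref{leaves}
gives (a).

Otherwise every leaf is a sphere, by Theorems \ref{leaves} and \ref{compact}.
Local Reeb stability says that a compact simply connected leaf has arbitrarily
small neighborhoods foliated as products (see {\bf [CC]}, Chapter 2). Hence the
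space of leaves is a Hausdorff $1$-manifold, and $\tM$ is a sphere bundle over
it. The base is $\R$ since $\tM$ is simply connected, and (b) follows.

In both cases a leaf $\lambda$ is simply connected and
$\pi_2(\lambda)\to\pi_2(\tM)$ is onto. Thus $\pi_2(\tM,\lambda)=0$, which is
the last assertion.
\end{proof}

\begin{cor}
Every separating sphere in $M$ bounds a ball. In particular, if $M$ is
orientable, it is irreducible or $S^2\times S^1$.
\end{cor}
\begin{proof}
Let $\Sigma$ be a separating sphere and $\tilde\Sigma$ a lift. In case (a),
$\tilde\Sigma$ bounds a ball. In case (b), note that the algebraic intersection
of $\tilde\Sigma$ with the strands equals that of $\Sigma$ with $\alpha$, which
is zero. A leaf generates $H_2(\tM;\Z)$ and has positive intersection with the
strands, so $\tilde\Sigma$ is null-homologous in $\tM\cong\R^3-\{0\}$. By
Alexander's theorem it again bounds a ball in $\tM$.

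This ball contains finitely many lifts of $\Sigma$. An innermost one bounds, by
Alexander's theorem, a ball $B$ with no lift in its interior. Then $B$ covers
the closure of one side of $\Sigma$. The covering has one sheet over $\Sigma$,
so it is a homeomorphism.

Thus $M$ is prime, and the only closed orientable prime $3$-manifold that is
not irreducible is $S^2\times S^1$ ({\bf [Hat]}, Proposition 1.4).
\end{proof}

\section{Questions}

The argument suggests two questions about the reach of the method.

\begin{enumerate}
\item We used the absence of directed loops in $\tM$ to find a highest vertex.
For an orientation induced by a taut foliation of $M$, that absence is itself
part of Novikov's theorem. Can it be obtained from a local form of Lemma
\ref{top}?
\item Recurrence entered only through the strands. Is there a similar argument
for the Reebless local orientations of {\bf [Ca2]}, where positive weights on
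the edges of $M$ satisfying \eqref{balance} need not exist?
\end{enumerate}

\section{References}

\begin{enumerate}
\item {\bf [BB]} M. Bestvina and N. Brady, Morse theory and finiteness
properties of groups, {\it Invent. Math.} {\bf 129} (1997), 445--470.
\item {\bf [Ca]} D. Calegari, Foliations transverse to triangulations of
$3$-manifolds, {\it Comm. Anal. Geom.} {\bf 8} (2000), 133--158. Numbering
follows arXiv:math/9803109.
\item {\bf [Ca2]} D. Calegari, Useful branched surfaces which carry nothing,
arXiv:math/0010146.
\item {\bf [Ca3]} D. Calegari, {\it Foliations and the Geometry of
$3$-Manifolds}, Oxford University Press, 2007.
\item {\bf [CC]} A. Candel and L. Conlon, {\it Foliations I}, Graduate Studies
in Mathematics {\bf 23}, Amer. Math. Soc., 2000.
\item {\bf [Ga]} D. Gabai, Combinatorial volume preserving flows and taut
foliations, {\it Comment. Math. Helv.} {\bf 75} (2000), 109--124.
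\item {\bf [Has]} J. Hass, Minimal surfaces in foliated manifolds,
{\it Comment. Math. Helv.} {\bf 61} (1986), 1--32.
\item {\bf [Hat]} A. Hatcher, {\it Notes on Basic $3$-Manifold Topology},
lecture notes, Cornell University.
\item {\bf [JR]} W. Jaco and J. H. Rubinstein, PL minimal surfaces in
$3$-manifolds, {\it J. Differential Geom.} {\bf 27} (1988), 493--524.
\item {\bf [Ma]} S. Matveev, {\it Algorithmic Topology and Classification of
$3$-Manifolds}, Springer, 2003.
\item {\bf [No]} S. P. Novikov, The topology of foliations, {\it Trudy Moskov.
Mat. Ob\v{s}\v{c}.} {\bf 14} (1965), 248--278.
\item {\bf [Pr]} O. Pretzel, On reorienting graphs by pushing down maximal
vertices, {\it Order} {\bf 3} (1986), 135--153.
\item {\bf [RT]} S. Ranz and L. Toussaint, An elementary proof of Novikov's
theorem, arXiv:2302.14759.
\item {\bf [Ro]} H. Rosenberg, Foliations by planes, {\it Topology} {\bf 7}
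(1968), 131--138.
\item {\bf [SS]} S. Schleimer and H. Segerman, Essential loops in taut ideal
triangulations, arXiv:1902.03206.
\item {\bf [Su]} D. Sullivan, A homological characterization of foliations
consisting of minimal surfaces, {\it Comment. Math. Helv.} {\bf 54} (1979),
218--223.
\end{enumerate}

\end{document}
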